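\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\mZ{\mathbb{Z}}\def\mQ{\mathbb{Q}}\def\mR{\mathbb{R}}\def\mN{\mathbb{N}}
\def\cE{\mathcal{E}}\def\cN{\mathcal{N}}\def\cU{\mathcal{U}}\def\cQ{\mathcal{Q}}
\def\cA{\mathcal{A}}\def\cI{\mathcal{I}}
\def\rT{\mathrm{T}}\def\re{\mathrm{e}}\def\mes{\mathrm{mes}\,}
\def\eps{\varepsilon}

\begin{document}
\title{\bf Tilings generated by shift radix systems:\\ a quantization error approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A shift radix system is a linear recurrence whose terms are rounded to integers. When the recurrence is contractive, the rescaled preimages of each lattice point converge to a compact tile. Berth\'e, Siegel, Steiner, Surer and Thuswaldner conjectured that these tiles have disjoint interiors for every value of the parameter. We show that the conjecture is false, and that it fails only at isolated parameters. In every dimension, any compact set of contractive parameters contains at most finitely many for which the overlaps or the boundaries of the tiles have positive measure. No such parameter is rational or has a transcendental coordinate. The proof uses Weyl's criterion and the skew product structure of quantization errors to realize prescribed words of errors along trajectories. It also needs a new absorption theorem: if each term may be rounded either up or down, then every contractive recurrence can be brought to rest. In the opposite direction, for each even dimension $d\geqslant 4$ we give an algebraic parameter for which every point of space lies in at least $d-1$ tiles.
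\end{abstract}

\tableofcontents

\section{Introduction}

Rounding the values of a linear contraction to the integer lattice makes different points merge, so that each point acquires a tree of preimages. An important instance is the \emph{shift radix system} \cite{ABBPT}
\begin{equation}\label{srs}
 \tau(z):=\big(z_1,\ldots,z_{d-1},-\lfloor r^{\rT}z\rfloor\big),
 \qquad z=(z_0,\ldots,z_{d-1})\in\mZ^d,
\end{equation}
with a parameter $r\in\mR^d$. Particular parameters yield beta-expansions in Pisot bases and canonical number systems. Berth\'e, Siegel, Steiner, Surer and Thuswaldner \cite{BSSST} associated a tile with each preimage tree. Up to affine maps, their tiles include the Rauzy fractal and the twin dragon. The tiles always cover $\mR^d$. The \emph{tiling conjecture} of \cite{BSSST}, see also the survey \cite{KT}, says that their interiors are pairwise disjoint whenever the underlying linear map is invertible and contractive. It contains the Pisot conjecture for beta-numeration as a special case.

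To our knowledge, the conjecture has been confirmed in the following cases. The paper \cite{BSSST} treats $d=1$. It also obtains a weak tiling of some multiplicity $m$ when $r$ is rational, comes from a Pisot number, or has algebraically independent coordinates, with $m=1$ if, in addition, all trajectories end at the origin. Steiner and Thuswaldner \cite{ST} proved the tiling property for rational $r$ with irreducible characteristic polynomial. Barge \cite{Barge} proved the Pisot conjecture for beta-substitutions, which covers the Pisot parameters through the equivalences in \cite{MS}. The last two results concern countable sets of parameters and rest on the algebraic structure of the tiles.

We approach the problem through Vladimirov's theory of quantized linear systems \cite{Vlad}, which extends work of Voevodin \cite{Voev} and does not deal with tilings. Its key observation is that successive quantization errors are obtained from linear forms in the initial point by a triangular transformation of a torus. Under a nonresonance condition, Weyl's criterion therefore makes the errors independent and uniform with respect to spatial frequency. We use a finite version of this principle, in which only finitely many resonances have to be excluded. This will show that the conjecture holds outside a discrete set of parameters. One resonance then provides a counterexample.

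The paper is organized as follows. Section~\ref{SQ} writes (\ref{srs}) as a quantized linear system and defines the tiles and their overlap set.

Section~\ref{DEV} studies the difference of two trajectories. It obeys a recurrence in which the quantization error of one trajectory decides whether to round up or down. Theorem~\ref{absorb} shows that, for \emph{every} contractive $r$, suitable errors bring any difference to zero. Its proof applies a maximum principle to a transfer operator, as in the work of Gr\"ochenig and Haas \cite{GH}, Lagarias and Wang \cite{LW} and in \cite{ST}. The new ingredient is Lemma~\ref{series} on power series, which requires no irreducibility.

Section~\ref{NON} shows that the required errors occur along trajectories from a relatively dense set of initial points, unless the characteristic polynomial divides one of finitely many integer polynomials. The passage from such points to non-overlapping tiles refines the exclusive point argument of \cite{BSSST}. The outcome is Theorem~\ref{main}: overlaps and boundaries of tiles have measure zero for all rational parameters, for all parameters with a transcendental coordinate, and for all but finitely many parameters in any compact set. Theorem~\ref{volume} identifies the volumes of the tiles.

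Section~\ref{RES} disproves the conjecture. In Theorem~\ref{counter}, for each even $d\geqslant4$, the tiles cover every point at least $d-1$ times. The errors in this example follow a beta-transformation with negative base, whose attractor has a gap \cite{LS}, and the gap produces a congruence invariant. Multiple tilings were found earlier for symmetric beta-transformations by Kalle and Steiner \cite{KS} and by Hejda \cite{Hejda}, and our invariant is modelled on the mechanism in those examples. They use a shifted rounding rule and are not systems of the form (\ref{srs}).

We do not determine the exceptional parameters. In particular, we leave open whether any exist for $d=2,3$, and we do not reprove Barge's theorem.

\section{Shift radix systems as quantized linear systems}\label{SQ}

\subsection{Quantization errors}

Vectors are indexed by $0,\ldots,d-1$. We write $\mN$ for the positive integers, $\langle x\rangle:=x-\lfloor x\rfloor$ for the fractional part, $\mes$ for Lebesgue measure and $\cI_A$ for the indicator of a set $A$. A subset of $\mZ^d$ is \emph{relatively dense} if the distance to it is a bounded function on $\mR^d$. For $r\in\mR^d$, let
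$$
 \chi(t):=t^d+r_{d-1}t^{d-1}+\ldots+r_0,
 \qquad
 Lz:=(z_1,\ldots,z_{d-1},-r^{\rT}z).
$$
The matrix $L$ has characteristic polynomial $\chi$, and $|\det L|=|r_0|$.

\begin{definition}
The open set of those $r$ for which all roots of $\chi$ lie in the open unit disc is denoted by $\cE_d$. A parameter $r\in\cE_d$ is called reduced if $r_0\ne0$. The functions $E_k(z):=\langle r^{\rT}\tau^k(z)\rangle$, $k\geqslant0$, are the quantization errors of (\ref{srs}).
\end{definition}

With $b:=(0,\ldots,0,1)$, we have $\tau(z)=Lz+E_0(z)b$, and hence
\begin{equation}\label{iter}
 \tau^n(z)=L^nz+\sum_{k<n}E_k(z)L^{n-1-k}b.
\end{equation}
Multiplication by $r^{\rT}$ gives the skew product relation
\begin{equation}\label{skew}
 E_k(z)=\Big\langle r^{\rT}L^kz+\sum_{i<k}\gamma_{k-i}E_i(z)\Big\rangle,
 \qquad \gamma_j:=r^{\rT}L^{j-1}b.
\end{equation}
Trajectories can also be described by sequences. Let $S$ be the shift, $Sa_n:=a_{n+1}$. An integer sequence $a$ with initial segment $z=(a_0,\ldots,a_{d-1})$ satisfies $\tau^n(z)=(a_n,\ldots,a_{n+d-1})$ for $n\leqslant N$ if and only if $\chi(S)a_n\in[0,1)$ for $n<N$. In that case
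\begin{equation}\label{seq}
 E_n(z)=\chi(S)a_n,\qquad n<N.
\end{equation}

For $r\in\cE_d$, fix a norm on $\mR^d$ and a number $\lambda<1$ with $\|L\|\leqslant\lambda$, and put $\rho:=\|b\|/(1-\lambda)$. By (\ref{iter}),
\begin{equation}\label{shadow}
 \|\tau^n(z)-L^nz\|\leqslant\rho
 \quad\text{for all } z\in\mZ^d,\ n\geqslant0.
\end{equation}

\subsection{Tiles and their overlap set}

Let $r$ be reduced. Since $0<|r_0|<1$, the integer $\lfloor r^{\rT}z\rfloor$ takes every value as $z_0$ varies, so $\tau$ is surjective. The sets $T_n(x):=L^n\tau^{-n}(x)$ are therefore nonempty, and they are finite by (\ref{shadow}). The identity $L^{n+1}z=L^n\tau(z)-E_0(z)L^nb$ bounds the Hausdorff distance between $T_n(x)$ and $T_{n+1}(x)$ by $\lambda^n\|b\|$. Thus these sets converge to a compact set.

\begin{definition}\label{tiles}
The Hausdorff limit $T(x)$ of $T_n(x)$ is the tile of $x\in\mZ^d$. The overlap set is
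$$
 \cN:=\bigcup_{x\ne x'}\big(T(x)\cap T(x')\big).
$$
The tiles form a weak tiling if their interiors are pairwise disjoint, and a tiling if $\mes\cN=0$.
\end{definition}

The tiles and the notion of weak tiling are those of \cite{BSSST}. Every tiling is a weak tiling. We do not require a tile to be the closure of its interior. The next lemma collects elementary facts, essentially from \cite{BSSST}, in the form that we need.

\begin{lemma}\label{basic}
Suppose $r$ is reduced. Then:
\begin{itemize}
\item[{\bf (a)}] if $y\in T(x)$ and $n\geqslant0$, then $\|L^{-n}y-z\|\leqslant\rho$ for some $z\in\tau^{-n}(x)$;
\item[{\bf (b)}] if $\Omega\subset\mZ^d$ is relatively dense and $\tau^2(\Omega)\subset\Omega$, then the tiles $T(x)$ with $x\in\Omega$ cover $\mR^d$;
\item[{\bf (c)}] the set $\cN$ is closed and contains the boundary of every tile.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k\geqslant n$ and $w\in\tau^{-k}(x)$. By (\ref{shadow}), the point $L^{k-n}w$ is within $\rho$ of $\tau^{k-n}(w)\in\tau^{-n}(x)$. Hence $L^{-n}T_k(x)$ lies in the closed $\rho$-neighbourhood of the finite set $\tau^{-n}(x)$. Letting $k\to\infty$ proves (a).

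For (b), given $y\in\mR^d$, choose $z^{(n)}\in\Omega$ at a bounded distance from $L^{-2n}y$. Then $L^{2n}z^{(n)}\to y$. By (\ref{shadow}), the points $\tau^{2n}(z^{(n)})\in\Omega$ are bounded, so they take some value $x$ infinitely often. For these $n$ we have $L^{2n}z^{(n)}\in T_{2n}(x)$, whence $y\in T(x)$.

The case $n=0$ of (a) shows that the family of tiles is locally finite, so $\cN$ is closed. By (b) with $\Omega=\mZ^d$, a boundary point of $T(x)$ is a limit of points of other tiles. By local finiteness it belongs to one of them.
\end{proof}

\section{Deviations of trajectories under arbitrary errors}\label{DEV}

\subsection{The deviation system}

For $\eps\in[0,1)$, define a map of $\mZ^d$ by
$$
 \sigma_\eps(v):=\big(v_1,\ldots,v_{d-1},-\lfloor r^{\rT}v+\eps\rfloor\big).
$$
These are the $\eps$-shift radix systems of \cite{Surer}. They all fix the origin, and they govern the deviation of two trajectories:
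\begin{equation}\label{deviation}
 \tau(z+v)-\tau(z)=\sigma_{E_0(z)}(v).
\end{equation}

\begin{definition}
The successors of $v\in\mZ^d$ are the vectors $(v_1,\ldots,v_{d-1},w)$ with $w\in\mZ$ and $|w+r^{\rT}v|<1$.
\end{definition}

Thus $w$ is $-\lfloor r^{\rT}v\rfloor$ or $-\lceil r^{\rT}v\rceil$. Every $\sigma_\eps(v)$ is a successor of $v$. The first value of $w$ is obtained for all $\eps$ close to $0$, and the second for all $\eps$ close to $1$. A successor of $v$ has norm at most $\lambda\|v\|+\|b\|$. Therefore, the lattice points of any ball about the origin of radius at least $\rho$ form a finite set which is closed under taking successors. Sets of this kind appear in Brunotte's test for the finiteness property, see \cite{ABBPT,KT}.

Our aim in this section is to show that some chain of successors leads from any $v$ to the origin. Fourier duality will turn this into a question about power series, which we answer first.

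\subsection{Power series without nonzero integer coefficients}\label{PS}

Throughout this subsection, $g\in\mQ[t]$ is a polynomial of degree $d\geqslant1$ such that
\begin{equation}\label{hyp}
\begin{array}{l}
 g(0)=1,\quad g \text{ has no zeros in the closed unit disc},\\
 g \text{ is not a polynomial in } t^p \text{ for any } p\geqslant2 .
\end{array}
\end{equation}

\begin{lemma}\label{padic}
There exists $P\in\mN$ with the following property. If $M\in\mZ[[t]]$ and $M(0)=1$, then, for every $k\in\mN$, the coefficient of $t^{kP}$ in $M/g$ is not an integer.
\end{lemma}

\begin{proof}
Write $g=1+\sum_jg_jt^j$. Since $0<|g_d|<1$, some prime $\ell$ divides the denominator of $g_d$. With $v_\ell$ the $\ell$-adic valuation, put
$$
 s:=\max_{j:\,g_j\ne0}\frac{-v_\ell(g_j)}{j}>0.
$$
Choose a finite extension of $\mQ_\ell$ with an element $\varpi$ of valuation $s$, and let $\mathbb{F}$ be its residue field. The polynomial $g(\varpi t)$ has integral coefficients. Its reduction $\Phi\in\mathbb{F}[t]$ is nonconstant, and $\Phi(0)=1$.

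As $t$ is invertible in the finite ring $\mathbb{F}[t]/(\Phi)$, there are $P\in\mN$ and $\Psi\in\mathbb{F}[t]$ with $\Phi\Psi=1-t^P$. Here $\deg\Psi<P$ and $\Psi(0)=1$. Hence the coefficient of $t^{kP}$ in $1/\Phi=\Psi/(1-t^P)$ is $1$. The series $M(\varpi t)/g(\varpi t)$ is integral and reduces to $1/\Phi$. It follows that the coefficient of $t^{kP}$ in $M/g$ has valuation $-skP<0$.
\end{proof}

\begin{lemma}\label{gauss}
Suppose $p\in\mN$, and $D\in\mQ[[t]]$ satisfies $D(0)=1$ and $g(t)D(t^p)\in\mZ[[t]]$. Then $p=1$.
\end{lemma}

\begin{proof}
Write
$$
 g(t)=h(t^p)G(t),\qquad G(t)=\sum_{j=0}^{p-1}t^jG_j(t^p),
$$
where $G_0,\ldots,G_{p-1}\in\mQ[t]$ have no common factor and $h(0)=G(0)=1$. Put $X:=hD$. Separating the exponents modulo $p$ in $g(t)D(t^p)=G(t)X(t^p)$ shows that $G_jX\in\mZ[[t]]$ for every $j$. By B\'ezout's identity, the coefficients of $X$ have a common denominator.

Given a prime $\ell$, let $\alpha,\alpha'\geqslant0$ be the least integers for which $\ell^\alpha G$ and $\ell^{\alpha'}X$ are $\ell$-integral. Both have nonzero reductions modulo $\ell$, by minimality and because $G(0)=X(0)=1$. Since $\mathbb{F}_\ell[[t]]$ has no zero divisors, $\ell^{\alpha+\alpha'}G(t)X(t^p)$ also has a nonzero reduction. As $G(t)X(t^p)\in\mZ[[t]]$, this forces $\alpha=\alpha'=0$.

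Thus $G\in\mZ[t]$. If $G$ were nonconstant, its leading coefficient would have modulus less than $1$, because $G(0)=1$ and all its zeros lie outside the closed unit disc. So $G=1$ and $g(t)=h(t^p)$, and (\ref{hyp}) gives $p=1$.
\end{proof}

For a real polynomial $\Xi$ of degree less than $d$ and a series $M=\sum_n m_nt^n\in\mZ[[t]]$, we use the notation
\begin{equation}\label{Theta}
 \Theta=\sum_{n\geqslant0}\theta_nt^n:=\frac{\Xi+M}{g},
 \qquad
 \Xi+M_{<n}=g\,\Theta_{<n}+t^n\Xi_n .
\end{equation}
Here the subscript ${<n}$ denotes the part of degree less than $n$. The second equality defines a real polynomial $\Xi_n$ of degree less than $d$, which depends only on $\Xi$ and $m_0,\ldots,m_{n-1}$. We have $\Xi_0=\Xi$ and
\begin{equation}\label{Xirec}
 \theta_n=\Xi_n(0)+m_n,
 \qquad
 \Xi_{n+1}=\frac{\Xi_n+m_n-\theta_ng}{t}.
\end{equation}

\begin{lemma}\label{series}
For every real polynomial $\Xi$ of degree less than $d$, there is a polynomial $M\in\mZ[t]$ such that no coefficient of $(\Xi+M)/g$ is a nonzero integer.
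\end{lemma}

\begin{proof}
If $\Xi\in\mZ[t]$, take $M=-\Xi$. Assume from now on that $\Xi\notin\mZ[t]$.

Call a string of integers $\pi=(m_0,\ldots,m_{N-1})$ of length $|\pi|=N\geqslant0$ a \emph{prefix} if none of $\theta_0,\ldots,\theta_{N-1}$ is a nonzero integer. A \emph{continuation} of $\pi$ is any $M\in\mZ[[t]]$ whose coefficients begin with $\pi$, with no condition on the later ones. We say that $\pi$ \emph{secures} a position $n\geqslant|\pi|$ if $\theta_n\notin\mZ$ for every continuation of $\pi$. With $P$ from Lemma~\ref{padic}, the following two properties hold.
\begin{itemize}
\item[(i)] If $\pi$ secures $|\pi|$, then appending any integer to $\pi$ gives a prefix. Otherwise, $\theta_{|\pi|}\in\mZ$ for all continuations, and exactly one integer can be appended, namely the one which makes $\theta_{|\pi|}=0$.
\item[(ii)] If $\pi$ secures $|\pi|$ and $n\in|\pi|+P\mN$, then at least one of the prefixes $(\pi,0)$ and $(\pi,1)$ secures $n$.
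\end{itemize}
Property (i) follows from (\ref{Xirec}). If (ii) failed, the two prefixes would have continuations with $\theta_n\in\mZ$. Their difference is $t^{|\pi|}$ times an integer series with constant term $1$, which contradicts Lemma~\ref{padic}.

Among all prefixes, fix one, $\pi$, whose secured positions meet the largest number of residue classes modulo $P$. Let $R\subset\mZ$ be the union of these classes. It is nonempty. Indeed, if no prefix secured any position, then (i) would give an $M$ with $\Theta=0$, that is, $\Xi=-M\in\mZ[t]$.

{\bf Step 1.} \emph{For every $K\in\mN$, there is a prefix $\pi'$ extending $\pi$ which secures all positions in $R\cap[N,N+K)$, where $N=|\pi'|$.}

In each class $j$ of $R$, choose a position $n_j$ secured by $\pi$ and a set $S_j$ of $2K$ larger positions of the same class. Let $N$ exceed all these positions. We extend $\pi$ one entry at a time up to length $N$. At $n_j$, property (ii) allows us to append a value, $0$ or $1$, which secures at least $K$ elements of $S_j$. The interval $[N,N+K)$ contains at most $K$ positions of class $j$. Assign to each of them its own secured element of $S_j$. On reaching that element, use (ii) to secure the position assigned to it. At all other places append any value allowed by (i).

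{\bf Step 2.} \emph{The set $R$ is the whole of $\mZ$.}

Let $p\in\mN$ generate the group $\{k\in\mZ:\ R+k=R\}$. Define $D\in\mQ[[t]]$ recursively by requiring that $D(0)=1$ and that the series
$$
 g(t)D(t^p)=\sum_{k\geqslant0}u_kt^k
$$
has $u_k=0$ for all $k\in p\mN$. We claim that every $u_k$ is an integer. Since $u_0=1$, it suffices to consider $k\notin p\mZ$, assuming that $u_0,\ldots,u_{k-1}\in\mZ$.

Take $\pi'$ and $N$ from Step 1 with $K:=k+2P$. We first note that
\begin{equation}\label{forced}
\begin{array}{l}
 \text{if a prefix extends } \pi' \text{ and has length } n\in[N,N+k+P)\setminus R,\\
 \text{then it does not secure } n.
\end{array}
\end{equation}
Indeed, such a prefix secures $R\cap[N+k+P,N+k+2P)$, which meets every class of $R$. Securing $n$ as well would contradict the maximality of $\pi$.

Since $R$ is periodic and $R+k\ne R$, there is $n_0\in R\cap[N,N+P)$ with $n_0+k\notin R$. Extend $\pi'$ to a prefix of length $n_0+k$, and let $M$ be a continuation of it. The series
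$$
 M':=M+t^{n_0}\sum_{i<k}u_it^i
$$
is a continuation of $\pi'$, and the corresponding series in (\ref{Theta}) satisfy
\begin{equation}\label{diff}
 \Theta'-\Theta=t^{n_0}\big(D(t^p)-u_kt^k+O(t^{k+1})\big).
\end{equation}
Below the position $n_0+k$, the series $\Theta'$ and $\Theta$ can thus differ only at positions of the form $n_0+ip$ with $i\geqslant0$. These lie in $R\cap[N,N+K)$ and are secured by $\pi'$. Hence the first $n_0+k$ coefficients of $M'$ also form a prefix. By (\ref{forced}) and (i), both $\theta_{n_0+k}$ and $\theta'_{n_0+k}$ are integers. By (\ref{diff}) and $k\notin p\mZ$, their difference is $u_k$ up to sign. This proves the claim.

Lemma~\ref{gauss} now gives $p=1$. As $R$ is nonempty, $R=\mZ$.

{\bf Step 3.} The coefficients of $1/g$ tend to zero. So there is $K$ such that, for every polynomial $\Xi'$ of degree less than $d$ with coefficients in $[0,1)$, all coefficients of $\Xi'/g$ of index at least $K$ have modulus less than $1$. By Steps 1 and 2, some prefix $\pi'=(m_0,\ldots,m_{N-1})$ secures the whole interval $[N,N+K)$. Put
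$$
 M:=\sum_{n<N}m_nt^n-t^N\lfloor\Xi_N\rfloor,
 \qquad\text{so that}\qquad
 \Theta=\Theta_{<N}+t^N\frac{\langle\Xi_N\rangle}{g},
$$
where integer and fractional parts are taken coefficientwise. For $n<N$, the number $\theta_n$ is not a nonzero integer, because $\pi'$ is a prefix. For $N\leqslant n<N+K$ it is not an integer, and for $n\geqslant N+K$ it has modulus less than $1$.
\end{proof}

\subsection{Absorption at the origin}

\begin{theorem}\label{absorb}
For every $r\in\cE_d$ and every $v\in\mZ^d$, a finite chain of successors leads from $v$ to $0$. Equivalently, $v$ is the initial segment of an integer sequence $a$ which is eventually zero and satisfies $|\chi(S)a_n|<1$ for all $n\geqslant0$.
\end{theorem}

\begin{proof}
Suppose not, and let $d$ be the least dimension in which the assertion fails, for some $r$ and some initial vector. The set $C$ of points reachable from this vector is finite, is closed under taking successors, and does not contain $0$.

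{\bf Step 1.} Consider the parameters $r'\in\cE_d$ for which $r'^{\,\rT}v$ has the same floor and the same ceiling as $r^{\rT}v$ for every $v\in C$. They form a nonempty, relatively open subset of an affine subspace defined over $\mQ$. We may therefore assume that $r\in\mQ^d$.

If $r_0=0$, then the assertion is trivial for $d=1$. For $d>1$ it follows from the assertion for $(r_1,\ldots,r_{d-1})\in\cE_{d-1}$, applied to the sequence $(a_n)_{n\geqslant1}$. If $\chi$ is a polynomial in $t^p$ with $p\geqslant2$, then the inequalities for $a$ split into $p$ independent systems in dimension $d/p$. By the minimality of $d$, neither case occurs. Hence
$$
 g(t):=t^d\chi(1/t)=1+r_{d-1}t+\ldots+r_0t^d
$$
has degree $d$ and satisfies (\ref{hyp}).

{\bf Step 2.} Let $\mu$ be a stationary distribution of the Markov chain $v\mapsto\sigma_\eps(v)$ on $C$, with independent $\eps$ uniform on $[0,1)$. The last entry of $\sigma_\eps(v)$ equals $w$ with probability $\Lambda(r^{\rT}v+w)$, where $\Lambda(x):=\max(1-|x|,0)$. The Fourier transform of $\Lambda$ is $\omega(\theta):=(\sin(\pi\theta)/(\pi\theta))^2$, with $\omega(0)=1$. Poisson summation gives, for real $x$ and $\zeta$,
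\begin{equation}\label{poisson}
 \sum_{w\in\mZ}\Lambda(x+w)\re^{2\pi i\zeta w}
 =\sum_{\theta\in\zeta+\mZ}\omega(\theta)\re^{-2\pi i\theta x}.
\end{equation}
At $x=0$ this says that the weights $\omega(\theta)$, $\theta\in\zeta+\mZ$, sum to $1$. Define
$$
 f(\xi):=\sum_{v\in C}\mu(v)\cos(2\pi\xi^{\rT}v),\qquad\xi\in\mR^d.
$$
Stationarity of $\mu$, together with (\ref{poisson}) for $x=r^{\rT}v$ and $\zeta=\xi_{d-1}$, yields
\begin{equation}\label{harm}
 f(\xi)=\sum_{\theta\in\xi_{d-1}+\mZ}\omega(\theta)\,f(\xi^\theta),
 \qquad
 \xi^\theta:=(0,\xi_0,\ldots,\xi_{d-2})-\theta r .
\end{equation}
The periodic function $f$ has mean zero, since $0\notin C$, while $f(0)=1$. So its closed set $Z$ of minimum points is nonempty and does not contain $0$. The weight $\omega(\theta)$ is positive unless $\theta$ is a nonzero integer. Hence, by (\ref{harm}),
\begin{equation}\label{inv}
 \xi\in Z,\quad \theta\in\xi_{d-1}+\mZ,\quad\theta\notin\mZ\setminus\{0\}
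 \qquad\Longrightarrow\qquad \xi^\theta\in Z .
\end{equation}

{\bf Step 3.} Identify $\xi\in\mR^d$ with the polynomial $\Xi(t):=\xi_{d-1}+\xi_{d-2}t+\ldots+\xi_0t^{d-1}$. For $\theta=\Xi(0)+m$, the vector $\xi^\theta$ becomes $(\Xi+m-\theta g)/t$, which is the recursion (\ref{Xirec}). Take $\Xi\in Z$, and let $M$ be the polynomial from Lemma~\ref{series}. By (\ref{inv}), $\Xi_n\in Z$ for all $n$.

Since $M$ is a polynomial and $g$ has no zeros in the closed unit disc, $\theta_n\to0$. For $n>\deg M$, the relations (\ref{Theta}) give $\Xi_n=g\sum_{k\geqslant0}\theta_{n+k}t^k$, and this is a polynomial of degree less than $d$. Therefore $\Xi_n\to0$, and so $0\in Z$. This contradiction proves the theorem.
\end{proof}

The theorem needs no condition on $r$ other than contractivity. Thus any failure of the tiling property must come from restrictions on the errors which trajectories can actually produce.

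\section{Shift radix tiles: nonresonant case}\label{NON}

\subsection{Synchronizing points}

Let $c$ be the largest norm of a point of $[0,1]^d$, and put
$$
 B:=\{v\in\mZ^d:\ \|v\|\leqslant\rho+c\}.
$$
This finite set is closed under taking successors.

\begin{definition}
A point $z\in\mZ^d$ is called $N$-synchronizing if $\tau^N$ is constant on $z+B$.
\end{definition}

\begin{lemma}\label{porous}
Suppose $r$ is reduced and, for some $N$, the $N$-synchronizing points are relatively dense. Then $\mes\cN=0$.
\end{lemma}

\begin{proof}
Let $z$ be $N$-synchronizing, let $n\geqslant N$, and suppose $y\in L^n(z+[0,1]^d)$ lies in a tile $T(x)$. By Lemma~\ref{basic}(a), the set $z+B$ contains a point of $\tau^{-n}(x)$. Hence $x=\tau^n(z)$, and so $L^n(z+[0,1]^d)$ does not meet $\cN$.

Choose $h\in\mN$ so large that each cube $h(k+[0,1]^d)$, $k\in\mZ^d$, contains a unit cube $z+[0,1]^d$ with $z$ an $N$-synchronizing point. For $n\geqslant N$, the images of the large cubes under $L^n$ partition $\mR^d$ up to a null set. In each of them, $\cN$ occupies a fraction of at most $1-h^{-d}$ of the volume. Their diameters tend to zero as $n\to\infty$, so $\mes(\cN\cap V)\leqslant(1-h^{-d})\,\mes V$ for every ball $V$. By the Lebesgue density theorem, $\mes\cN=0$.
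\end{proof}

\begin{lemma}\label{word}
\begin{itemize}
\item[{}]
\item[{\bf (a)}] Let $r\in\cE_d$. Suppose $\cA\subset[0,1)$ is such that every successor of every $v\in B$ equals $\sigma_\eps(v)$ for some $\eps\in\cA$. Then there are $N\in\mN$ and $\eps_0,\ldots,\eps_{N-1}\in\cA$ with
$\sigma_{\eps_{N-1}}\circ\ldots\circ\sigma_{\eps_0}(B)=\{0\}$.
Any $z$ with $E_k(z)=\eps_k$ for all $k<N$ is $N$-synchronizing.
\item[{\bf (b)}] For every $r^*\in\cE_d$, there are a bounded neighbourhood $\cU\subset\cE_d$ of $r^*$, numbers $N\in\mN$ and $\eta>0$, and $\eps_0,\ldots,\eps_{N-1}\in(\eta,1-\eta)$ with the following property. For every $r\in\cU$, any $z$ satisfying
\begin{equation}\label{box}
 |E_k(z)-\eps_k|<\eta\quad\text{for all } k<N
\end{equation}
is $N$-synchronizing.
\end{itemize}
\end{lemma}

\begin{proof}
We build the word in (a) in stages. If the image of $B$ under the word constructed so far contains some $v\ne0$, append a word which takes $v$ to $0$. Such a word exists by Theorem~\ref{absorb}, since the chain of successors stays in $B$. The origin is fixed by every $\sigma_\eps$, so the number of nonzero points in the image decreases. The last claim of (a) follows by iterating (\ref{deviation}).

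For (b), choose the norm and $\lambda<1$ so that $\|L\|<\lambda$ at $r^*$. The same norm, the same $\lambda$, and hence the same $B$ can be used for all $r$ near $r^*$. Apply (a) at $r^*$ to the set $\cA$ of those $\eps\in(0,1)$ for which $(r^*)^{\rT}v+\eps\notin\mZ$ for all $v\in B$. This set omits only finitely many points of $(0,1)$, so it realizes all successors. The finitely many integers $\lfloor r^{\rT}v+\eps_k\rfloor$, with $v\in B$ and $k<N$, do not change under small perturbations of $r=r^*$ and of $\eps_k$. Hence, for small $\cU$ and $\eta$, (\ref{deviation}) and (\ref{box}) give $\tau^N(z+v)=\tau^N(z)$ for all $v\in B$.
\end{proof}

\subsection{Occurrence of prescribed quantization errors}

The next lemma is a finite form of the equidistribution of quantization errors in \cite{Vlad}. The nonresonance condition there involves all powers of $L$ and all integer frequencies. Here only finitely many are needed, and they can be chosen uniformly in the parameter.

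\begin{lemma}\label{weyl}
Let $\cU\subset\mR^d$ be bounded, let $\eta>0$, and let $\eps_0,\ldots,\eps_{N-1}\in(\eta,1-\eta)$. There is a finite set $\cQ$ of nonzero integer polynomials such that, if $r\in\cU$ and $\chi$ divides no element of $\cQ$, then the points $z$ satisfying (\ref{box}) are relatively dense.
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $\Gamma>0$ bound $|\gamma_1|,\ldots,|\gamma_N|$ on $\cU$, and put $\eta':=\eta(1+\Gamma)^{-N}$. Define vectors $y(z),y^*\in\mR^N$ by
$$
 y_k(z):=r^{\rT}L^kz,\qquad y^*_k:=\eps_k-\sum_{i<k}\gamma_{k-i}\eps_i .
$$
Suppose that $y_k(z)-y^*_k$ is at distance less than $\eta'$ from $\mZ$ for every $k<N$. Then $|E_k(z)-\eps_k|<\eta'(1+\Gamma)^k$, by induction on $k$. Indeed, modulo $1$, the expression in brackets in (\ref{skew}) differs from $\eps_k$ by less than
$$
 \eta'+\Gamma\sum_{i<k}\eta'(1+\Gamma)^i=\eta'(1+\Gamma)^k\leqslant\eta ,
$$
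and $\eps_k\in(\eta,1-\eta)$. In particular, (\ref{box}) holds.

{\bf Step 2.} Fix a smooth function $\varphi\geqslant0$ on $\mR^N/\mZ^N$ with mean $1$, which vanishes unless every coordinate is at distance less than $\eta'$ from $\mZ$. Choose $H$ so that its Fourier coefficients satisfy $\sum_{|\kappa|_\infty>H}|\widehat\varphi(\kappa)|<1$. Neither $\varphi$ nor $H$ depends on $r$. Call $\kappa\in\mZ^N$ a \emph{resonance} if the linear form $z\mapsto\kappa^{\rT}y(z)$ has integer coefficients.

If $\kappa$ is not a resonance, summing a geometric progression shows that the average of $\exp(2\pi i\kappa^{\rT}y(z))$ over a lattice cube tends to $0$ as the side of the cube grows, uniformly in its position. Suppose there is no resonance with $0<|\kappa|_\infty\leqslant H$. Then the average of $\varphi(y(z)-y^*)$ over any cube is at least
$$
 1-\sum_{|\kappa|_\infty>H}|\widehat\varphi(\kappa)|-o(1).
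$$
This is positive for all sufficiently large cubes. By Step 1, each such cube contains a point satisfying (\ref{box}).

{\bf Step 3.} Let $\kappa$ be a resonance with $0<|\kappa|_\infty\leqslant H$, so that $\kappa^{\rT}y(z)=J^{\rT}z$ for some $J\in\mZ^d$. The vector $J$ is bounded uniformly over $r\in\cU$. Hence the nonzero integer polynomial
$$
 Q(t):=\sum_{i<d}J_it^i+\sum_{k<N}\kappa_kt^{k+d}
$$
belongs to a finite set $\cQ$ independent of $r$. The first entry of $L^iz$ is $z_i$ for $i<d$, and the first entry of $L^{k+d}z$ is $-y_k(z)$. So the first row of $Q(L)$ is zero. Let $Q_0$ be the remainder of $Q$ on division by $\chi$. Then $Q_0(L)=Q(L)$, and the first row of $Q_0(L)$ is the coefficient vector of $Q_0$. Thus $Q_0=0$, that is, $\chi$ divides $Q$.
\end{proof}

\subsection{The tiling theorem}

\begin{theorem}\label{main}
Let $d\geqslant1$. The tiles form a tiling of $\mR^d$, and their boundaries have measure zero,
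\begin{itemize}
\item[{\bf (a)}] for all but finitely many reduced parameters in any given compact subset of $\cE_d$;
\item[{\bf (b)}] for every reduced parameter with at least one transcendental coordinate;
\item[{\bf (c)}] for every reduced parameter in $\mQ^d$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas~\ref{basic}(c) and \ref{porous}, it suffices to show that the $N$-synchronizing points are relatively dense for some $N$. By Lemmas~\ref{word}(b) and \ref{weyl}, each point of $\cE_d$ has a neighbourhood in which this holds unless $\chi$ divides one of finitely many nonzero integer polynomials.

A nonzero polynomial has finitely many monic divisors. Covering a compact set by finitely many of these neighbourhoods proves (a). If $\chi$ divides a nonzero integer polynomial, then its roots, and hence its coefficients, are algebraic. This proves (b).

For (c), let $q$ be the least common denominator of $r_0,\ldots,r_{d-1}$. Since $r^{\rT}v\in\mZ/q$, the set $\cA:=\{0,1-1/q\}$ realizes all successors. Let $\eps_0,\ldots,\eps_{N-1}$ be the word from Lemma~\ref{word}(a), and consider the homomorphism
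$$
 \mZ^{N+d}\to\mZ^N,\qquad a\mapsto\big(q\chi(S)a_k\big)_{k<N}.
$$
Its transpose is multiplication by the primitive integer polynomial $q\chi$, which is injective modulo every prime. So its matrix has rank $N$ modulo every prime, and the homomorphism is surjective. Hence some integer vector $a$ satisfies $\chi(S)a_k=\eps_k$ for all $k<N$. By (\ref{seq}), the point $z:=(a_0,\ldots,a_{d-1})$ has the errors $\eps_0,\ldots,\eps_{N-1}$. The row $q^Nr^{\rT}L^k$ is integral for $k<N$, so by (\ref{skew}) all points of $z+q^N\mZ^d$ have the same first $N$ errors. They are all $N$-synchronizing.
\end{proof}

The compact set in (a) may contain parameters with $r_0=0$. The exceptions therefore cannot accumulate anywhere inside $\cE_d$.

Vladimirov \cite{Vlad} showed that the rescaled numbers of preimages of a nonresonant quantized linear system form a martingale with respect to spatial frequency. In our setting, the analogous numbers converge at every lattice point, and the limit has a geometric meaning.

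\begin{theorem}\label{volume}
If $r$ is reduced and the tiles form a tiling, then
$$
 \lim_{n\to\infty}|r_0|^n\,\#\tau^{-n}(x)=\mes T(x)
 \quad\text{for every } x\in\mZ^d .
$$
\end{theorem}

\begin{proof}
The quantity under the limit is the measure of the set $V_n$ of those $y$ for which $\tau^n(\lfloor L^{-n}y\rfloor)=x$, with the floor taken entrywise. By (\ref{shadow}), the sets $V_n$ lie in a fixed ball. As in the proof of Lemma~\ref{basic}(b), the sequence $\tau^n(\lfloor L^{-n}y\rfloor)$ is bounded, and any value which it takes infinitely often is the index of a tile containing $y$. For $y\notin\cN$ there is only one such index. Hence $\cI_{V_n}\to\cI_{T(x)}$ almost everywhere, and dominated convergence applies.
\end{proof}

\section{Shift radix tiles: a resonant case}\label{RES}

\subsection{A family of algebraic parameters}

Let $d\geqslant4$ be even, and put
\begin{equation}\label{pisot}
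 A(t):=t^{d+1}-(t^{d-1}+\ldots+t+1)=\frac{t^d(t^2-t-1)+1}{t-1}.
\end{equation}
These polynomials belong to the list of Dufresnoy and Pisot \cite{DP}. We include the short proof of the facts that we use.

\begin{lemma}\label{roots}
The polynomial $A$ has a simple irrational root $\beta$ with $1<\beta<(1+\sqrt5)/2$. All its other roots lie in the open unit disc.
\end{lemma}

\begin{proof}
We have $A(1)=1-d<0$, while $A$ is positive at $(1+\sqrt5)/2$ by (\ref{pisot}). This gives a root $\beta$ between these points. It is an algebraic integer in $(1,2)$, and so it is irrational.

For $t=\re^{i\phi}$, we have $|t^2-t-1|^2=1+4\sin^2\phi$. By Rouch\'e's theorem, $t^d(t^2-t-1)+s$ has exactly one root outside the closed unit disc for $0<s<1$. Letting $s\to1$ shows that $A$ has at most one such root, counted with multiplicity. A root of $A$ on the unit circle must have $\sin\phi=0$. But $A(1)\ne0$, and $A(-1)=-1$ because $d$ is even.
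\end{proof}

We define $r$ through its characteristic polynomial:
\begin{equation}\label{badr}
 \chi(t):=\frac{Q(t)}{t+\beta},\qquad Q(t):=-A(-t).
\end{equation}
Here $Q$ is a monic integer polynomial with $Q(0)=1$ and $Q(-1)=d-1$. By Lemma~\ref{roots}, $r\in\cE_d$. Also $r_0=1/\beta$, so $r$ is reduced.

Let $a$ be the integer sequence describing the trajectory of $z$. By (\ref{seq}),
\begin{equation}\label{digits}
 E_{n+1}(z)+\beta E_n(z)=Q(S)a_n\in\mZ .
\end{equation}
So the errors are far from independent. Each one determines the next through the map $F(x):=\langle-\beta x\rangle$.

\subsection{A congruence invariant and multiple covering}

Consider the intervals
$$
 I_0:=[0,(\beta-1)^2],\qquad I_1:=[2-\beta,1).
$$
They are disjoint, because $\beta(\beta-1)<1$. Also $2-\beta<1/\beta$.

\begin{lemma}\label{gap}
The map $F$ sends $I_0\cup I_1$ into itself, and on this set
\begin{equation}\label{cob}
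 F(x)+\beta x=\cI_{I_1}(x)+\cI_{I_1}(F(x)).
\end{equation}
\end{lemma}

\begin{proof}
There are four cases.
\begin{itemize}
\item If $x=0$, then $F(x)=0$, and both sides of (\ref{cob}) vanish.
\item If $0<x\leqslant(\beta-1)^2$, then $F(x)=1-\beta x\geqslant1-\beta(\beta-1)^2>2-\beta$. So $F(x)\in I_1$, and both sides equal $1$.
\item If $2-\beta\leqslant x\leqslant1/\beta$, then $F(x)=1-\beta x\in I_0$, and both sides equal $1$.
\item If $1/\beta<x<1$, then $F(x)=2-\beta x\in I_1$, and both sides equal $2$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{counter}
For every even $d\geqslant4$ and the reduced parameter $r\in\cE_d$ given by (\ref{badr}), each point of $\mR^d$ belongs to at least $d-1$ tiles. The tiles do not form a weak tiling, and the tiling conjecture is false.
\end{theorem}

\begin{proof}
Write $Q(t)=(t+1)W(t)+d-1$, where $W$ is a monic integer polynomial of degree $d$. Let $w\in\mZ^d$ be the vector of its lower coefficients. The set
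$$
 \Omega:=\{z\in\mZ^d:\ E_0(z)\in I_0\cup I_1\}
$$
is $\tau$-invariant by Lemma~\ref{gap}. For $z\in\Omega$, define
\begin{equation}\label{iota}
 \iota(z):=w^{\rT}z-\lfloor r^{\rT}z\rfloor-\cI_{I_1}(E_0(z))
 \quad\bmod (d-1).
\end{equation}
In terms of the sequence $a$ of the trajectory of $z$, we have
$$
 \iota(z)=W(S)a_0-\cI_{I_1}(E_0(z)),
 \qquad
 \iota(\tau(z))=W(S)a_1-\cI_{I_1}(E_1(z)).
$$
By (\ref{digits}) and (\ref{cob}),
$$
 W(S)a_1+W(S)a_0\equiv Q(S)a_0=\cI_{I_1}(E_0(z))+\cI_{I_1}(E_1(z))\pmod{d-1}.
$$
Hence $\iota(\tau(z))=-\iota(z)$. The $d-1$ disjoint sets $\Omega_j:=\iota^{-1}(j)$, $j\in\mZ/(d-1)\mZ$, therefore satisfy $\tau^2(\Omega_j)\subset\Omega_j$.

Each $\Omega_j$ is relatively dense. Indeed, with $x:=(r-w)^{\rT}z$, we have $E_0(z)=\langle x\rangle$ and $w^{\rT}z-\lfloor r^{\rT}z\rfloor=-\lfloor x\rfloor$. So $z\in\Omega_j$ whenever $x$ lies in the arc $(-j,\,-j+(\beta-1)^2)$ of the circle $\mR/(d-1)\mZ$. Increasing $z_0$ by $1$ rotates $x$ by the irrational number $1/\beta-w_0$. Such a rotation enters a given open arc within a bounded number of steps from any starting point.

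By Lemma~\ref{basic}(b), for each $j$ the tiles indexed by $\Omega_j$ cover $\mR^d$. So every point lies in at least $d-1$ tiles. In particular, $\mR^d$ is a countable union of closed sets $T(x)\cap T(x')$ with $x\ne x'$. By Baire's theorem, one of these sets has an interior point.
\end{proof}

\subsection{A four-dimensional example}

For $d=4$, the number $\beta=1.5341\ldots$ is the real root of $t^5-t^3-t^2-t-1$, and
$$
 r=\big(\beta^{-1},\ 1+\beta-\beta^3,\ \beta^2-1,\ -\beta\big)
 \approx(0.6518,\,-1.0767,\,1.3536,\,-1.5342).
$$
Here $Q(t)=t^5-t^3+t^2-t+1$ and $w=(-2,1,0,-1)$. The two intervals are $I_0=[0,\,0.2853\ldots]$ and $I_1=[0.4658\ldots,\,1)$. As a check on (\ref{iota}), along the trajectory
$$
 (0,1,0,0)\mapsto(1,0,0,2)\mapsto(0,0,2,3)
$$
the errors are approximately $0.923$, $0.584$, $0.105$, and $\iota$ takes the values $2$, $1$, $2$ modulo $3$.

By Theorem~\ref{counter}, the tiles for this parameter cover every point of $\mR^4$ at least three times. By Theorem~\ref{main}(a), for every other parameter in a sufficiently small neighbourhood of $r$, they cover almost every point exactly once.

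\begin{thebibliography}{99}

\bibitem{ABBPT} S.~Akiyama, T.~Borb\'ely, H.~Brunotte, A.~Peth\H{o} and J.~M.~Thuswaldner, Generalized radix representations and dynamical systems I, \emph{Acta Math. Hungar.} 108 (2005), 207--238.

\bibitem{Barge} M.~Barge, The Pisot conjecture for $\beta$-substitutions, \emph{Ergodic Theory Dynam. Systems} 38 (2018), 444--472.

\bibitem{BSSST} V.~Berth\'e, A.~Siegel, W.~Steiner, P.~Surer and J.~M.~Thuswaldner, Fractal tiles associated with shift radix systems, \emph{Adv. Math.} 226 (2011), 139--175.

\bibitem{DP} J.~Dufresnoy and Ch.~Pisot, \'Etude de certaines fonctions m\'eromorphes born\'ees sur le cercle unit\'e. Application \`a un ensemble ferm\'e d'entiers alg\'ebriques, \emph{Ann. Sci. \'Ecole Norm. Sup.} 72 (1955), 69--92.

\bibitem{GH} K.~Gr\"ochenig and A.~Haas, Self-similar lattice tilings, \emph{J. Fourier Anal. Appl.} 1 (1994), 131--170.

\bibitem{Hejda} T.~Hejda, Multiple tilings associated to $d$-Bonacci beta-expansions, \emph{Monatsh. Math.} 187 (2018), 275--291.

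\bibitem{KS} C.~Kalle and W.~Steiner, Beta-expansions, natural extensions and multiple tilings associated with Pisot units, \emph{Trans. Amer. Math. Soc.} 364 (2012), 2281--2318.

\bibitem{KT} P.~Kirschenhofer and J.~M.~Thuswaldner, Shift radix systems: a survey, \emph{RIMS K\^oky\^uroku Bessatsu} B46 (2014), 1--59.

\bibitem{LW} J.~C.~Lagarias and Y.~Wang, Integral self-affine tiles in $\mR^n$, Part II: lattice tilings, \emph{J. Fourier Anal. Appl.} 3 (1997), 83--102.

\bibitem{LS} L.~Liao and W.~Steiner, Dynamical properties of the negative beta-transformation, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 1673--1690.

\bibitem{MS} M.~Minervino and W.~Steiner, Tilings for Pisot beta numeration, \emph{Indag. Math.} 25 (2014), 745--773.

\bibitem{ST} W.~Steiner and J.~M.~Thuswaldner, Rational self-affine tiles, \emph{Trans. Amer. Math. Soc.} 367 (2015), 7863--7894.

\bibitem{Surer} P.~Surer, $\eps$-shift radix systems and radix representations with shifted digit sets, \emph{Publ. Math. Debrecen} 74 (2009), 19--43.

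\bibitem{Vlad} I.~G.~Vladimirov, Quantized linear systems on integer lattices: a frequency-based approach, arXiv preprint, January 2015; first issued as CADSEM Reports 96--032 and 96--033, Deakin University, 1996.

\bibitem{Voev} V.~V.~Voevodin, The asymptotic distribution of round-off errors in linear transformations, \emph{USSR Comput. Math. Math. Phys.} 7 (1967), no.~5.

\end{thebibliography}
\end{document}
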